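\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\vep}{\varepsilon}
\newcommand{\bw}[1]{BW_{2^{#1}}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\title{Involutions on the Barnes-Wall lattices\\ and their fixed point sublattices: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Griess's classification of involutions in the Bolt-Room-Wall group of the Barnes-Wall lattice $\bw d$. Linear algebra conjugates any involution, within the real Clifford group, to a diagonal matrix or to a tensor product of Hadamard and identity matrices. We also give short proofs of his theorems on the fixed point sublattices for defect 1 and their isometry groups. The original statements need some corrections, which we prove: the list of classes has repetitions and one omission for each $d$, and two isometry groups, for $d=4$ and $d=5$, are larger than stated.
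\end{abstract}

\tableofcontents

\section{Introduction}

Let $d\ge2$, let $L=\bw d$ be the Barnes-Wall lattice of rank $2^d$, and let $G=G_d\cong 2^{1+2d}_+.\Omega^+(2d,2)$ be its Bolt-Room-Wall group. This is the whole isometry group $O(L)$ unless $d=3$. The central theorem of Griess's article \cite{Gr1} classifies the involutions of $G$. We reprove it as Theorem \ref{main}, and we also reprove the four other theorems announced in the introduction of that article. No lemma of \cite{Gr1} is used. Terminology is explained in Section 2, and the standard background which we assume is listed in the Appendix.

Regard the Reed-Muller code $RM(2,d)$ as the space of functions $\FF_2^d\to\FF_2$ of degree at most 2, and put
\[Q_k=x_1x_2+x_3x_4+\dots+x_{2k-1}x_{2k},\qquad Q_0=0.\]

\begin{thm}\label{codes}
Each orbit of $AGL(d,2)$ on $RM(2,d)$ contains exactly one of the following words.
\begin{center}
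\begin{tabular}{llll}
short: & $Q_k$, & $0\le 2k\le d$, & weight $2^{d-1}-2^{d-k-1}$;\\
long: & $Q_k+1$, & $0\le 2k\le d$, & weight $2^{d-1}+2^{d-k-1}$;\\
midset: & $Q_k+x_{2k+1}$, & $0\le 2k<d$, & weight $2^{d-1}$.
\end{tabular}
\end{center}
\end{thm}

Write $\vep_f$ for the diagonal matrix with entries $(-1)^{f(x)}$. Let $H_i$ be the orthogonal $2\times2$ Hadamard matrix acting on the $i$th factor of $(\RR^2)^{\otimes d}$, let $\eta_n=H_1\cdots H_n$, and let $\tau$ be conjugation by $H_1$.

\begin{thm}\label{main}
Each $t\in G$ with $t^2=1$ is conjugate in $G$ to exactly one of the following elements.

(Split) The $\vep_f$, for $f$ listed in Theorem \ref{codes}, and the $\vep_f^\tau$, for those listed $f$ which involve all $d$ variables. The latter $f$ are $Q_{d/2}$ and $Q_{d/2}+1$ if $d$ is even, and $Q_{(d-1)/2}+x_d$ if $d$ is odd.

(Nonsplit) The $\eta_{2k}$, for $1\le k\le d/2$.

In each case the defect is $k$. The trace is $2^{d-k}$ for short $f$, is $-2^{d-k}$ for long $f$, and is $0$ in all other cases. In particular, $G$ has $4\lfloor d/2\rfloor+3$ classes of involutions.
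\end{thm}

An involution $t$ is determined by its fixed point sublattice $L^+(t)$, so this also classifies the $G$-orbits of such sublattices. Call the isometry group of a sublattice \emph{inherited} if all its elements extend to isometries of $L$.

\begin{thm}\label{clean}
Let $t\in G$ be a clean involution of defect 1.

(i) If $\tr t>0$, then $L^+(t)$ has rank $3\cdot2^{d-2}$. Its isometry group is inherited for $d=2$ and for $d\ge5$, and is $W(B_6)$ for $d=3$. For $d=4$, the isometries which extend to $L$ form a subgroup of index $36$.

(ii) If $\tr t<0$, then $L^+(t)$ is similar to $\bw{d-2}$. Its isometry group is thus $G_{d-2}$ for $d\ne5$, and $W(E_8)$ for $d=5$.
\end{thm}

\begin{thm}\label{dirty}
Let $t\in G$ be a dirty split involution of defect 1. The groups $O(L^\pm(t))$ are inherited for all $d\ge6$. For $d=5$, the isometries which extend to $L$ form a subgroup of index $216$.
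\end{thm}

\begin{thm}\label{nonsplit}
Let $t\in G$ be a nonsplit involution of defect 1, with $d\ge3$. Then $L^\pm(t)\cong\sqrt2\,\bw{d-2}\perp\sqrt2\,\bw{d-2}$. For $d\ge4$ the isometry group is $O(\bw{d-2})\wr 2$, and it is not inherited.
\end{thm}

\begin{rem}\label{differences}
These statements contain Theorems 1.1, 1.2 and 1.5--1.7 of \cite{Gr1}, except at the following points, where those theorems are incorrect.

(a) For $2k<d$, Theorem 1.2 of \cite{Gr1} lists two nonsplit representatives, $\eta_{2k}$ and $\eta_{2k}z$, with $z$ a lower involution on the remaining tensor factors. They are conjugate; see the end of the proof of \ref{normalform}.

(b) The same theorem omits the class of $\vep_f^\tau$, where $f=Q_{d/2}+1$ for even $d$ and $f=Q_{(d-1)/2}+x_d$ for odd $d$.

(c) Theorems 1.5 and 1.6 of \cite{Gr1} assert inheritance for $d=4$ and $d=5$, respectively.

Separate checks of (b) and (c) appear in \ref{checks}. In the other direction, Theorem \ref{dirty} drops the hypothesis in \cite{Gr1} that $d$ is odd.
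\end{rem}

The only earlier treatment of Theorems \ref{main}--\ref{nonsplit} known to us is \cite{Gr1}. There, involutions are first classified in $\Omega^+(2d,2)$, and the classes above each are then counted by means of orbits of centralizers. The lattice theorems depend on the structure of those centralizers, on trace calculations and on a uniqueness theory for Barnes-Wall lattices. We avoid these steps. Proposition \ref{normalform} conjugates the matrix $t$ itself to a normal form, and Proposition \ref{group} reads off the isometry groups in both split cases from the minimal vectors of a dual lattice. The proof of Theorem \ref{main} occupies only Sections 3.1, 3.2 and 4.

We take from \cite{Gr1} the division into split and nonsplit cases and the idea of diagonalizing split involutions. Theorem \ref{codes} and its proof go back to Dickson \cite{Di}; see \cite[Chapter 15]{MS}. Lemma \ref{albert} is due to Albert \cite{Al}. The form $(v,(t-1)w)$ is a classical tool for involutions in characteristic 2 \cite{AS,OM}. Kliuchnikov and da Silva \cite{KS} use the resulting symplectic normal forms for complex Clifford operators, up to a phase and a Pauli (that is, lower) factor; here that factor has to be dealt with as well. The operators of \ref{controlled} are the controlled gates of quantum computation. Our model of the lattices is that of Nebe, Rains and Sloane \cite{NRS}. Finally, \cite{Gr2} decomposes a lattice related to the $L^+(t)$ of Theorem \ref{clean}(i) into three Barnes-Wall lattices, which is close to the block decomposition in \ref{group}.

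\section{Notation and terminology}

We use the matrices
\[X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=XZ,\qquad H=\frac{X+Z}{\sqrt2}.\]
They satisfy $J^2=-1$, $H^2=1$, $HXH=Z$ and $JHJ^{-1}=-H$. A subscript $i$ on one of them indicates its action on the $i$th tensor factor.

\begin{center}
\begin{tabular}{lp{10.2cm}}
$T_d$ & $(\RR^2)^{\otimes d}$, with orthonormal basis $e_x$, $x\in\FF_2^d$\\
$X^a$, $\vep_f$ & the maps $e_x\mapsto e_{x+a}$ and $e_x\mapsto(-1)^{f(x)}e_x$\\
$\Delta$ & the group of all $\vep_\ell$ with $\ell$ an affine function\\
$R=R_d$ & the lower group $\{X^a\vep_\ell\mid \ell\text{ affine}\}\cong2^{1+2d}_+$\\
$V$ & $R/\{\pm1\}$; bars denote images in $V$\\
$q$, $(\ ,\ )$ & the quadratic form on $V$ with $r^2=(-1)^{q(\bar r)}$, and its nondegenerate polar form\\
$\Gamma=\Gamma_d$ & the real Clifford group, the normalizer of $R$ in $O(T_d)$\\
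$[V,g]$ & $(g-1)V$, where $g\in\Gamma$ acts on $V$ by conjugation\\
$G=G_d$ & the group of $g\in\Gamma$ with $\dim[V,g]$ even\\
defect of $t$ & $\frac12\dim[V,t]$\\
clean, dirty & of nonzero trace, of zero trace\\
split & centralizing an elementary abelian subgroup of $R$ of order $2^{d+1}$\\
$L^\pm(t)$ & $\{v\in L\mid tv=\pm v\}$\\
$M^*$, $O(M)$ & the dual and the isometry group of a lattice $M$\\
$D_n$ & the lattice of vectors in $\ZZ^n$ with even coordinate sum\\
$W(\Phi)$ & the Weyl group of type $\Phi$
\end{tabular}
\end{center}

{\bf Conventions.} Matrices act on the left. Norm means squared length. A colon denotes a split extension. When $d=n+m$, we identify $T_d$ with $T_n\otimes T_m$; then $R_d$ consists of the $r\otimes r'$ with $r\in R_n$, $r'\in R_m$. We have $R_0=G_0=\Gamma_0=\{\pm1\}$. The labels (A1)--(A4) refer to the Appendix.

\section{Preliminaries}

\subsection{Groups and forms}

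Put $\partial_af(x)=f(x+a)+f(x)$. Then
\begin{equation}\label{diff}
\vep_fX^a\vep_f=X^a\vep_{\partial_af}.
\end{equation}
So $\vep_f\in\Gamma$ if and only if every $\partial_af$ is affine, that is, $f\in RM(2,d)$. The permutation matrices from $AGL(d,2)$ also lie in $\Gamma$. Both kinds of matrix normalize $\Delta$, and $\bar\Delta$ is a maximal totally singular subspace of $V$, so both lie in $G$ by (A2).

\begin{de}\label{controlled}
Let $\ell$ be affine and let $r\in R$ commute with $\vep_\ell$. Define $r^{[\ell]}$ to act as 1 on the $+1$-eigenspace of $\vep_\ell$ and as $r$ on the $-1$-eigenspace. If $r=X^a\vep_h$, this map is
\[e_x\mapsto(-1)^{\ell(x)h(x)}e_{x+\ell(x)a}.\]
It is the product of an affine permutation and $\vep_{\ell h}$, so $r^{[\ell]}\in G$.
\end{de}

\begin{lem}\label{albert}
A nondegenerate symmetric bilinear form $\beta$ on a finite dimensional $\FF_2$-space is either alternating or has an orthonormal basis.
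\end{lem}

\begin{proof}
Suppose $\beta$ is not alternating. Take an orthonormal set of largest size and a member $v$ of it. The orthogonal complement of the set is nondegenerate and alternating. If it is nonzero, it contains $y,z$ with $\beta(y,z)=1$. Replacing $v$ by $v+y$, $v+z$, $v+y+z$ then gives a larger orthonormal set.
\end{proof}

\subsection{The code $RM(2,d)$}

\begin{proof}[Proof of Theorem \ref{codes}]
If $f$ has a quadratic term, renumber the variables so that it is $x_1x_2$. Then
\[f=x_1x_2+x_1A+x_2B+C=(x_1+B)(x_2+A)+(AB+C),\]
where $A,B,C$ depend only on $x_3,\dots,x_d$, the functions $A,B$ are affine, and $\deg C\le2$. Take $x_1+B$ and $x_2+A$ as new coordinates and repeat with $AB+C$. We reach $Q_k$ plus an affine function of $x_{2k+1},\dots,x_d$. That function is 0 or 1, or can be taken as the coordinate $x_{2k+1}$.

For the three listed words, $\sum_x(-1)^{f(x)}$ factors over the pairs of variables and the remaining single variables. This gives
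\begin{equation}\label{traces}
\tr\vep_f=2^{d-k},\quad-2^{d-k},\quad0,
\end{equation}
respectively, and hence the weights. The linear parts of the $\partial_af$ make up the span of $x_1,\dots,x_{2k}$, so $\vep_f$ has defect $k$ by \eqref{diff}. Defect and trace therefore separate the orbits of the listed words.
\end{proof}

In the language of \cite{Gr1}, $Q_k$ is the Boolean sum of the coindependent codimension 2 subspaces $\{x_{2i-1}=x_{2i}=1\}$, $i\le k$. Adding 1 takes the complement, and adding $x_{2k+1}$ adds a hyperplane.

\subsection{Lattices}

\begin{nota}\label{model}
Let $b_0=e_0$ and $b_1=(e_0+e_1)/\sqrt2$ in $\RR^2$. These unit vectors are interchanged by $H$. Let $\cB_d\subset T_d$ be the free $\ZZ[\sqrt2]$-module on the vectors $b_x=b_{x_1}\otimes\dots\otimes b_{x_d}$. For $j\in\ZZ$, let
\[L_d(j)=\{v\in(\sqrt2)^j\cB_d\mid v\text{ has rational coordinates in the basis }(e_x)\}.\]
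Then $2L_d(j-1)=L_d(j+1)\subseteq L_d(j)\subseteq L_d(j-1)$. For $d\ge1$, the rational similarity $\sqrt2H_1$ maps each $L_d(j)$ onto $L_d(j+1)$. By (A4), these are Barnes-Wall lattices; in the scale of \cite{Gr1}, $\bw d=L_d(\lfloor d/2\rfloor)$.
\end{nota}

\begin{de}
For lattices $2M\subseteq M'\subseteq M$, let
\[P_n(M,M')=\{(a_0,\dots,a_n)\in M^{n+1}\mid a_0+\dots+a_n\in M'\}.\]
It is generated by the vectors $(a,0,\dots,0)$ with $a\in M'$ and the vectors $(a,0,\dots,-a,\dots,0)$ with $a\in M$. Hence
\begin{equation}\label{dual}
P_n(M,M')^*=\{(y_0,\dots,y_n)\in(M'^*)^{n+1}\mid y_0\equiv\dots\equiv y_n \bmod M^*\}.
\end{equation}
\end{de}

\begin{lem}\label{section}
Let $d=n+m$. Let $p_0=0$ and let $p_1,\dots,p_n$ be the standard basis of $\FF_2^n$. For $a_i\in T_m$, the vector $\sum_{i=0}^ne_{p_i}\otimes a_i$ lies in $L_d(j)$ if and only if $(a_0,\dots,a_n)\in P_n(L_m(j-1),L_m(j))$.
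\end{lem}

\begin{proof}
Since $e_1=\sqrt2b_1-b_0$, the vector equals
\[b_{p_0}\otimes(a_0-a_1-\dots-a_n)+\sum_{i=1}^nb_{p_i}\otimes\sqrt2a_i.\]
Now $\cB_d=\bigoplus_{x\in\FF_2^n}b_x\otimes\cB_m$. So the conditions are $a_1,\dots,a_n\in L_m(j-1)$ and $a_0-a_1-\dots-a_n\in L_m(j)$. The signs do not matter, as $2L_m(j-1)\subseteq L_m(j)$.
\end{proof}

The case $n=1$ is the familiar squaring construction \cite{Fo}:
\begin{equation}\label{squaring}
L_m(j)=P_1(L_{m-1}(j-1),L_{m-1}(j)),\qquad L_0(j)=2^{\lceil j/2\rceil}\ZZ.
\end{equation}
It gives $L_1(0)=\ZZ^2$, $L_1(1)=D_2$ and $L_2(1)=D_4$, as well as the following well-known facts.

\begin{lem}\label{basics}
(i) $L_m(j)^*=L_m(m-1-j)$.

(ii) For $m\ge2$, the minimum norm of $L_m(j)$ is $2^j$. The minimal vectors span $T_m$, and they form a connected graph when nonorthogonal vectors are joined.
\end{lem}

\begin{proof}
(i) This holds for $m=0$. By \eqref{dual}, $P_1(M,M')^*=P_1(M'^*,M^*)$, so \eqref{squaring} gives the induction step.

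(ii) For $m=2$ these are properties of $D_4$. Let $m\ge3$ and use \eqref{squaring} and induction. A nonzero vector of $L_m(j)$ has either two nonzero components in $L_{m-1}(j-1)$ or a single one in $L_{m-1}(j)$, so its norm is at least $2^j$. Equality holds for $(a,0)$, $(0,a)$ and $(b,b)$, where $a$ is minimal in $L_{m-1}(j)$ and $b$ is minimal in $L_{m-1}(j-1)$. The first two families are connected, and any $(b,b)$ links them. Together they span $T_m$, so every minimal vector is joined to one of their members.
\end{proof}

\section{The conjugacy classes of involutions}

We work in $\Gamma$ first and pass to $G$ afterwards. On $V$, the element $H_i$ interchanges $\bar X_i$ and $\bar Z_i$ and fixes the other basis vectors. Hence $\eta_n$ acts by
\begin{equation}\label{eta}
v\mapsto v+\sum_{i=1}^n(v,\bar J_i)\bar J_i,
\end{equation}
where the $\bar J_i$ are independent and pairwise orthogonal, with $q(\bar J_i)=1$.

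\begin{prop}\label{normalform}
Let $d\ge0$ and let $t\in\Gamma_d$ satisfy $t^2=1$. Put $U=[V,t]$ and $n=\dim U$.

(i) If $q$ vanishes on $U$, then $t$ is conjugate in $\Gamma_d$ to some $\vep_f$, $f\in RM(2,d)$.

(ii) Otherwise $t$ is conjugate in $\Gamma_d$ to $\eta_n$.
\end{prop}

\begin{proof}
Let $\nu$ be the endomorphism $t-1$ of $V$. As $t$ is an isometry with $t^2=1$, we have $\nu^2=0$ and $(\nu v,w)=(v,\nu w)$. So $U\subseteq\ker\nu=U^\perp$ and $n\le d$. By (A1), any linear isomorphism between subspaces of $V$ which preserves $q$ is induced by an element of $\Gamma$.

(i) After conjugation we may assume $U\subseteq\bar\Delta$. Then $\bar\Delta\subseteq U^\perp=\ker\nu$, so $tZ_it^{-1}=(-1)^{a_i}Z_i$ for some $a\in\FF_2^d$. Thus $X^at$ commutes with every $Z_i$ and is diagonal. That is, $t=X^a\vep_f$ with $f\in RM(2,d)$.

If $a=0$ we are done. Otherwise, conjugate by an element of $GL(d,2)$ to make $a=(1,0,\dots,0)$. The equation $t^2=1$ now says that $f$ does not depend on $x_1$. Hence $H_1tH_1=Z_1\vep_f=\vep_{f+x_1}$.

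(ii) The form $\beta(v,w)=(v,\nu w)$ is symmetric with radical $\ker\nu$. It is not alternating, because
\[q(\nu v)=q(tv)+q(v)+(v,tv)=\beta(v,v).\]
By \ref{albert}, there are $v_1,\dots,v_n\in V$ which give a $\beta$-orthonormal basis of $V/\ker\nu$. The vectors $u_i=\nu v_i$ form a basis of $U$, are pairwise orthogonal, and have $q(u_i)=1$. Applying $\nu$ to the congruence $v\equiv\sum_i\beta(v,v_i)v_i \pmod{\ker\nu}$ gives
\[\nu v=\sum_{i=1}^n(v,u_i)u_i.\]
After conjugation we may assume $u_i=\bar J_i$ for all $i$. Then $t\in\eta_nR$ by \eqref{eta} and (A1), so
\[t=t_1\otimes\dots\otimes t_n\otimes z,\qquad t_i\in HR_1,\quad z\in R_{d-n}.\]

Since $t^2=1$, each $t_i^2$ is scalar. The coset $HR_1$ consists of the four rotations $(\pm1\pm J)/\sqrt2$, whose squares are $\pm J$, and the four reflections $(\pm X\pm Z)/\sqrt2$, which are the $R_1$-conjugates of $H$. So we may assume that every $t_i$ is $H$. Then $z^2=1$, and by (i) in $\Gamma_{d-n}$ we may assume that $z\in R_{d-n}$ is diagonal. We now have $t=\eta_n\vep_\ell$, where $\ell$ is an affine function, possibly constant, of $x_{n+1},\dots,x_d$.

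Finally, $t$ acts as $\pm\eta_n$ on the $\pm1$-eigenspace of $\vep_\ell$, and $J_1\eta_nJ_1^{-1}=-\eta_n$. Therefore $J_1^{[\ell]}$ conjugates $t$ to $\eta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{normalform} and Theorem \ref{codes}, $t$ is $\Gamma$-conjugate to a listed $\vep_f$ or to some $\eta_n$, $n\ge1$. In the second case $n=2k$ is even, since $t\in G$. The defects and traces are given by Section 3.2, by \eqref{eta} and by $\tr H=0$.

Each $\vep_f$ centralizes $\Delta$, so it is split. A split involution $s$ fixes pointwise a totally singular subspace $E$ of dimension $d$, so $[V,s]\subseteq E^\perp=E$ is totally singular. Hence $\eta_{2k}$ is nonsplit. Thus defect, trace and splitness separate our representatives, and we have found the $\Gamma$-classes.

Now $\Gamma=G\cup H_1G$. The $\Gamma$-class of $t$ is therefore a single $G$-class if $C_\Gamma(t)\not\le G$. Otherwise it is the union of two, represented by $t$ and $t^\tau$. The element $\eta_{2k}$ commutes with $H_1\notin G$, and $\vep_f$ commutes with $H_d\notin G$ when $f$ does not involve $x_d$. These $\Gamma$-classes are single $G$-classes.

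The remaining listed $f$ involve all the variables. For such $f$, suppose that $\partial_af=0$. The linear part gives $a_1=\dots=a_{2k}=0$, and if $d=2k+1$ the constant term then gives $a_d=0$. So $a=0$, and $C_R(\vep_f)=\Delta$ by \eqref{diff}. Consequently $C_\Gamma(\vep_f)$ stabilizes $\bar\Delta$ and lies in $G$, by (A2). Each of these $\Gamma$-classes is a union of two $G$-classes.

For either parity of $d$ the list has $4\lfloor d/2\rfloor+4$ members, one of which is the identity.
\end{proof}

\section{About extending isometries}

In this section $d=n+m$.

\begin{lem}\label{obstruction}
Let $u,w\in T_n$ be nonzero and let $g,h\in\Gamma_m$. Suppose that some $c\in\Gamma_d$ satisfies
\[c(u\otimes v)=u\otimes gv,\qquad c(w\otimes v)=w\otimes hv\qquad\text{for all }v\in T_m.\]
Then $h\in gR_m$.
\end{lem}

\begin{proof}
For $r\in R_m$, write $c(1\otimes r)c^{-1}=s\otimes s'$ with $s\in R_n$, $s'\in R_m$. Then $su\otimes s'v=u\otimes grg^{-1}v$ for all $v$, so $grg^{-1}=\pm s'$. Likewise $hrh^{-1}=\pm s'$. Thus $g$ and $h$ agree on $R_m/\{\pm1\}$, and (A1) applies.
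\end{proof}

\begin{nota}
For a normal subgroup $N$ of $G_m$, let
\[A_n(N)=\{(g_0,\dots,g_n)\in G_m^{n+1}\mid g_0N=\dots=g_nN\}{:}Sym_{n+1}.\]
This group acts on the orthogonal sum of $n+1$ copies of $T_m$, which we call \emph{blocks}. Its order is $|G_m|\,|N|^n\,(n+1)!$.
\end{nota}

\begin{prop}\label{group}
Let $n,m\ge2$, $M=L_m(j-1)$ and $M'=L_m(j)$. Embed $P=P_n(M,M')$ in $L_d(j)$ as in \ref{section}. Let $K$ be the kernel of the action of $G_m$ on $M/M'$.

(i) $O(P)=A_n(K)$.

(ii) The isometries of $P$ which extend to $L_d(j)$ form the group $A_n(R_m)$.

(iii) The index of $A_n(R_m)$ in $O(P)$ is $1$ if $m\ge3$, and $6^n$ if $m=2$.
\end{prop}

\begin{proof}
(i) Let $\mu$ be the minimum norm of $M'^*$. By \ref{basics}, that of $M^*$ is $2\mu$. By \eqref{dual}, a vector of $P^*$ outside $(M^*)^{n+1}$ has all its components nonzero, so its norm is at least $(n+1)\mu>2\mu$. The minimal vectors of $P^*$ are therefore those of the $n+1$ copies of $M^*$. By \ref{basics}(ii), the connected components of their graph span the individual blocks. Hence $O(P)=O(P^*)$ permutes the blocks.

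Since $Sym_{n+1}$ preserves $P$, it remains to consider isometries $(g_0,\dots,g_n)$ which fix each block. The lattice $P$ meets each block in $M'$ and projects onto $M$ there. So we need $g_i\in O(M)\cap O(M')$, which is $G_m$ by (A4). The generators $(a,0,\dots,-a,\dots,0)$ show that such a tuple preserves $P$ exactly when $g_0a\equiv g_ia\bmod M'$ for all $a\in M$ and all $i$. This says that $g_iK=g_0K$.

(ii) Permutations of the blocks extend, because every permutation of the affine basis $p_0,\dots,p_n$ comes from $AGL(n,2)$. For $g\in G_m$, the tuple $(g,\dots,g)$ extends to $1\otimes g\in G_d$. For $r\in R_m$ and $1\le i\le n$, the element $(1\otimes r)^{[x_i]}\in G_d$ acts as $r$ on block $i$ and trivially on the other blocks. These isometries generate $A_n(R_m)$.

Conversely, $O(L_d(j))=G_d$ since $d\ge4$. So if $(g_0,\dots,g_n)$ extends, \ref{obstruction} gives $g_i\in g_0R_m$.

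(iii) By (i) and (ii), $R_m\le K$ and the index is $|K:R_m|^n$. The similarity $\sqrt2H_1$ of $T_m$ normalizes $G_m$ and $R_m$, so we may compute $|K:R_m|$ with $j=1$.

If $m=2$, then $M'=D_4$ and $M=D_4^*$. So $K=W(D_4)$, of order $192=6|R_2|$.

Let $m\ge3$. The vector $v=b_0\otimes\dots\otimes b_0$ lies in $M$, and $\eta_2v-v$ has norm 1, so is not in $M'$. Thus $K\ne G_m$. As $G_m/R_m$ is simple (A3), $K=R_m$.
\end{proof}

\begin{rem}\label{reduction}
If $\gamma\in\Gamma_d$, then either $\gamma$ preserves $L_d(j)$ or $\sqrt2\gamma$ maps it onto $L_d(j+1)$. In the next two sections we may therefore replace $t$ by any $\Gamma$-conjugate, provided that we treat $L=L_d(j)$ for arbitrary $j$.
\end{rem}

\section{The split involutions of defect 1}

The fixed point sublattice of $\vep_f$ consists of the vectors of $L$ supported on the zero set of $f$.

\subsection{The clean case}

\begin{proof}[Proof of Theorem \ref{clean}]
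(i) By Theorem \ref{main} and \ref{reduction}, we may take $t=\vep_{x_1x_2}$. The zeros of $x_1x_2$ in $\FF_2^2$ are $p_0,p_1,p_2$, so \ref{section} gives
\[L^+(t)=P_2(L_{d-2}(j-1),L_{d-2}(j)).\]
For $d\ge4$, apply \ref{group} with $n=2$. For $d=3$, the lattice is similar to $P_2(\ZZ^2,D_2)=D_6$, whose isometry group is $W(B_6)$. For $d=2$, it is a multiple of $\ZZ^3$ or of $D_3$. The isometries of either are the signed permutations, and these are induced by $\langle AGL(2,2),\Delta\rangle\le G$.

(ii) Here we may take $t=\vep_f$ with $f=(x_1+1)(x_2+1)+1$, whose only zero in $\FF_2^2$ is $p_0$. Setting $a_1=a_2=0$ in \ref{section} gives $L^+(t)\cong L_{d-2}(j)$. Its isometry group is given by (A4).
\end{proof}

\subsection{The dirty case}

\begin{proof}[Proof of Theorem \ref{dirty}]
We may take $t=\vep_{x_1x_2+x_3}$. Since $X_3$ conjugates $t$ to $-t$, it suffices to treat $L^+(t)$. The zeros of $x_1x_2+x_3$ in $\FF_2^3$ are $000$, $100$, $010$, $111$. An element of $GL(3,2)$ takes them to $p_0,\dots,p_3$. After this conjugation,
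\[L^+(t)=P_3(L_{d-3}(j-1),L_{d-3}(j)).\]
Apply \ref{group} with $n=3$.
\end{proof}

\begin{rem}\label{checks}
Here are some checks on \ref{differences}; the proofs do not depend on them.

For $d=2$, Theorem \ref{main} gives seven classes of involutions, the known number for $G_2=W(F_4)$. For $d=3$, the involution $\vep_{x_1x_2+x_3}$ and its image under $\tau$ have fixed point sublattices similar to $P_3(\ZZ,2\ZZ)=D_4$ and $P_3(\ZZ,\ZZ)=\ZZ^4$. So they are not conjugate even in $W(E_8)$.

In the two cases with $m=2$, let $\sigma\in O(L^+(t))$ act as a reflection of $K\cong W(D_4)$ on one block and trivially on the others. An extension $c\in G$ of $\sigma$ would satisfy $\tr c+\tr tc=2\tr\sigma$, which is 20 for $d=4$ and 28 for $d=5$. Neither $c$ nor $tc$ is the identity. By \cite[Theorem 2.2]{Gr2}, each trace is 0 or $\pm$ a power of 2, and so is at most $2^{d-1}$. Two such numbers cannot have the required sum.
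\end{rem}

\section{The nonsplit involutions of defect 1}

\begin{proof}[Proof of Theorem \ref{nonsplit}]
By Theorem \ref{main} we may take $t=\eta_2$, acting on $L=L_d(j)$ with $j=\lfloor d/2\rfloor$. Since $J_1$ conjugates $t$ to $-t$, it suffices to treat $L^-(t)$. Put $m=d-2$.

The matrix $H\otimes H$ interchanges $b_{00}$ with $b_{11}$, and $b_{01}$ with $b_{10}$. Its $-1$-eigenspace therefore has the basis
\[u=b_{00}-b_{11}=\tfrac12(1,-1,-1,-1),\qquad w=\sqrt2(b_{01}-b_{10})=(0,1,-1,0).\]
These vectors are rational and orthogonal, of norms 1 and 2. As $\cB_d=\bigoplus_{x\in\FF_2^2}b_x\otimes\cB_m$, the vector $u\otimes a+w\otimes a'$ lies in $L$ exactly when $a\in L_m(j)$ and $a'\in L_m(j-1)$. Thus
\[L^-(t)=\bigl(u\otimes L_m(j)\bigr)\perp\bigl(w\otimes L_m(j-1)\bigr).\]
Each summand is isometric to $\sqrt2\,L_m(j-1)=\sqrt2\,\bw{d-2}$.

Now let $m\ge2$. By \ref{basics}(ii), every isometry permutes the two summands, so the isometry group is the stated wreath product. Consider the isometry which is trivial on the first summand and acts as $\eta_2\in G_m\setminus R_m$ on the second. By \ref{obstruction}, it does not extend to an element of $G_d=O(L)$.
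\end{proof}

\section{Appendix: About the assumed results}

Besides the isometry groups of small root lattices, the proofs use the following standard facts, which are also background in \cite{Gr1}. Theorem \ref{main} needs only the first two.

\medskip\noindent
{\bf (A1)} Conjugation gives a surjection $\Gamma_d\to O(V,q)=O^+(2d,2)$ with kernel $R_d$; see \cite{BRW} or \cite[Section 2]{NRS}. By Witt's theorem \cite[Chapter 7]{Ta}, every linear isomorphism between subspaces of $V$ which preserves $q$ extends to an element of $O(V,q)$.

\medskip\noindent
{\bf (A2)} The Dickson invariant $g\mapsto\dim(g-1)V\bmod2$ is a homomorphism on $O(V,q)$. It vanishes on the stabilizer of each maximal totally singular subspace \cite[Chapter 11]{Ta}. Its kernel is denoted $\Omega^+(2d,2)$.

\medskip\noindent
{\bf (A3)} The group $\Omega^+(2m,2)$ is simple for $m\ge3$ \cite[Chapter 11]{Ta}.

\medskip\noindent
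{\bf (A4)} The lattices $L_d(d)\subseteq L_d(d-1)$ are the two lattices of Barnes and Wall \cite{BW}. For all $d$ and $j$,
\[O(L_d(j-1))\cap O(L_d(j))=G_d.\]
Moreover $O(L_d(j))=G_d$ if $d\ne3$, while $L_3(j)$ is similar to the $E_8$ lattice. See \cite{BRW} and \cite[Section 5]{NRS}. In the latter, $(\sqrt2)^d\cB_d$, $L_d(d)$ and $L_d(d-1)$ are called $M_d$, $L_d$ and $L'_d$. Every $L_d(j)$ is a power of 2 times one of the last two.

\end{document}
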